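\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\Hom{\mathrm{Hom}}
\newcommand\sHom{\underline{\mathrm{sHom}}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Mack{\mathrm{Mack}}
\newcommand\dSet{\mathrm{dSet}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\bS{\mathbf{S}}
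\newcommand\bT{\mathbf{T}}
\newcommand\bLam{\mathbf{\Lambda}}
\DeclareMathOperator*{\colim}{colim}

\title{Equivariant dendroidal sets as models for connective $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We define outer horns for trees with a group action. For every discrete or profinite group $G$ and every indexing system, we show that the dendroidal sets with $G$-action which fill all equivariant horns are the fibrant objects of a model structure. Its homotopy theory is that of connective spectral Mackey functors. For finite $G$ we thus obtain a model for connective genuine $G$-spectra, and for the trivial group we recover a theorem of Ba\v{s}i\'c and Nikolaus. We also settle a question which they left open: the horn inclusions do not generate the trivial cofibrations, and neither does any other class of maps with finite domains.
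\end{abstract}

\section{Introduction}

Moerdijk and Weiss \cite{MW07} designed dendroidal sets to do for operads what simplicial sets do for categories. Those with fillers for inner horns are the fibrant objects of the Cisinski-Moerdijk model structure \cite{CM11}. Those with fillers for all horns are called fully Kan. Building on work of Heuts \cite{Heu11}, Ba\v{s}i\'c and Nikolaus \cite{BN14} proved that they are the fibrant objects of a localization, the stable model structure, and that this localization models connective spectra. Later Ba\v{s}i\'c \cite{Bas15} showed that horns also detect the fibrations between fibrant objects, and Boavida de Brito and Moerdijk \cite{BM20} gave a direct comparison with $\Gamma$-spaces. A textbook account of the subject is \cite{HM22}.

These results lead to two further questions.
\begin{enumerate}
\item For a finite group $G$, Pereira \cite{Per18} discovered that dendroidal sets with an ordinary $G$-action encode operads with norm maps, provided that one fills inner horns of trees with a group action; see also \cite{BP20}. Is there an equivariant fully Kan condition which produces genuine $G$-spectra, with all their transfers? For $\Gamma$-spaces the corresponding theory is due to Shimakawa \cite{Shi89} and Ostermayr \cite{Ost16}.
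\item In simplicial sets the horn inclusions generate the trivial cofibrations. Does this hold in the stable model structure? The question is recorded as open in \cite[Section 2]{BN15}.
\end{enumerate}

We answer both questions. The group need not be finite, and the available transfers can be prescribed by any indexing system in the sense of Blumberg and Hill \cite{BH15}, see Definition \ref{def:indexing}.

\begin{thm*}[Theorems \ref{thm:model}, \ref{thm:fibrant}, \ref{thm:equivalence} and \ref{thm:negative}]
Let $G$ be a discrete or profinite group and let $\cI$ be an indexing system for $G$.
\begin{enumerate}
\item[(a)] The category $\dSet^G$ has a left proper, combinatorial model structure whose cofibrations are the $\cI$-normal monomorphisms and whose fibrant objects are the fully Kan $G$-dendroidal sets. A map with fibrant target is a fibration if and only if it has the right lifting property against all horn inclusions.
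\item[(b)] Its underlying $\infty$-category is equivalent to that of $\cI$-Mackey functors in connective spectra. For finite $G$ and the complete indexing system, this is the $\infty$-category of connective genuine $G$-spectra.
\item[(c)] The fibrations with arbitrary target are not characterized by the right lifting property against any class of maps with finite domains. In particular the horn inclusions do not generate the trivial cofibrations, even for the trivial group.
\end{enumerate}
\end{thm*}

For finite $G$ this model structure is a left Bousfield localization of Pereira's, and for the trivial group it is the one of \cite{BN14}. Asking only that all fixed point dendroidal sets be fully Kan corresponds to the smallest indexing system, which has no transfers between distinct subgroups. The transfers come from corollas whose leaves are permuted by the group.

Our proof uses neither the earlier model structures nor the tensor product of dendroidal sets. We form function complexes by means of the \emph{cartesian} product with nerves of indiscrete operads, following a construction of Joyal and Tierney for simplicial sets \cite{JT07}. The non-degenerate dendrices of such a product are trees with a word written on each edge, and they can be attached along horns by a rule which respects every symmetry of the tree. This combinatorial work is postponed to Sections \ref{partI} and \ref{partII}. For (b) we adapt the idea of \cite{BM20} to send a tree to its set of leaves. Here the leaves functor takes values in a category of spans, and a grafting argument identifies the free objects. For (c) we combine Bousfield's homology localization with a perfect, locally nilpotent group of McLain.

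\section{Equivariant dendroidal sets and model structures}

We use the standard language of trees and dendroidal sets \cite{HM22}. Thus $\Omega$ is the category of trees, $\Omega[T]$ is the dendroidal set represented by $T$, and $\eta$ is the one represented by a single edge. We write $L_n$ for the linear tree with $n$ vertices and $i_!\dashv i^*$ for the adjunction between simplicial and dendroidal sets. Roots are drawn at the bottom, and every edge counts as lying above itself. A \emph{top vertex} is a vertex all of whose inputs are leaves; it may have no inputs.

A \emph{face} of $T$ is a subobject of $\Omega[T]$ given by an injective morphism of trees. It may have any codimension, including zero. If $D$ is a set of inner edges, then $T-D$ is the face obtained by contracting them. It contains every face which has no edge in $D$. If $D$ is a set of top vertices, then $T-D$ is obtained by removing them together with their inputs. A \emph{subtree} is a face whose vertices are vertices of $T$. Every face arises by contracting inner edges in a unique subtree, its \emph{outer closure}. Every dendrex of a dendroidal set is a possibly trivial degeneracy of a non-degenerate dendrex, uniquely up to isomorphism.

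Throughout, $G$ is a discrete or profinite group. In the profinite case all subgroups are understood to be open, and all actions on sets have open stabilizers. We denote by $\dSet^G$ the category of dendroidal sets with a $G$-action. It is a Grothendieck topos in which colimits and finite limits are formed on underlying dendroidal sets.

\begin{definition}\label{def:indexing}
An \emph{indexing system} $\cI$ consists of a non-empty family $\cF$ of subgroups of $G$, closed under conjugation and passage to subgroups, and of a class of finite $H$-sets for every $H\in\cF$, called \emph{admissible}. We require the following.
\begin{itemize}
\item Finite sets with trivial action are admissible.
\item Admissibility is preserved by isomorphism, conjugation, restriction to subgroups, finite disjoint unions and passage to invariant subsets.
\item If $H/K$ is an admissible $H$-set and $A$ is an admissible $K$-set, then $H\times_K A$ is admissible.
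\end{itemize}
The \emph{complete} indexing system consists of all subgroups $H$ and all finite $H$-sets.
\end{definition}

For finite $G$ and the family of all subgroups this is the notion of \cite{BH15}. We fix $\cI$ from now on. An \emph{admissible tree} is a pair $(H,T)$, where $H\in\cF$ acts on the tree $T$ in such a way that the inputs of each vertex $v$ form an admissible $H_v$-set. Such trees were introduced for finite groups in \cite{Per18}.

\begin{lemma}\label{lem:sieve}
Let $(H,T)$ be admissible. Then the leaves of $T$ form an admissible $H$-set. If $K\leq H$ acts on a tree $S$ and there is a $K$-equivariant map $S\to T$, then $(K,S)$ is admissible.
\end{lemma}
\begin{proof}
The first claim is clear if $T$ has no vertex. Otherwise the set of leaves is the disjoint union of the sets $H\times_{H_d}A_d$, where $d$ runs through orbit representatives of the inputs of the root vertex and $A_d$ is the set of leaves above $d$. So the claim follows by induction. For the second claim, the inputs of a vertex $v$ of $S$ map bijectively to the leaves of a $K_v$-invariant subtree of $T$. This subtree is admissible for $K_v$, and the first claim applies.
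\end{proof}

A \emph{$G$-tree} is an object $\bT=G\times_H\Omega[T]$ with $(H,T)$ admissible. We picture it as a forest whose components are permuted transitively by $G$. The $G$-trees span an essentially small full subcategory $\Omega_\cI\subset\dSet^G$. We put $\partial\bT=G\times_H\partial\Omega[T]$ and write $\lambda\bT$ for the $G$-set of leaves of $\bT$. For a $G$-set $A$ let $\eta_A=\coprod_A\eta$. We call $\eta_{\lambda\bT}\to\bT$ the \emph{leaf inclusion}.

Let $x\colon\Omega[T]\to X$ be a dendrex of a $G$-dendroidal set which is not fixed by any non-trivial automorphism of $T$. Let $G_x$ be the stabilizer of its isomorphism class. For $g\in G_x$ there is a unique automorphism $\alpha_g$ of $T$ with $gx=x\alpha_g$. This defines an action of $G_x$ on $T$ for which $x$ is equivariant.

\begin{definition}
A monomorphism $A\to B$ in $\dSet^G$ is \emph{$\cI$-normal} if every dendrex $x\colon\Omega[T]\to B$ outside $A$ has trivial stabilizer in $\mathrm{Aut}(T)$ and $(G_x,T)$ is admissible. An object $B$ is \emph{$\cI$-normal} if $\emptyset\to B$ is.
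\end{definition}

For the complete indexing system this only asks that the underlying map be a normal monomorphism. We say that a map is \emph{built from} a class of maps if it is a transfinite composite of pushouts of maps in that class.

\begin{lemma}\label{lem:normal}
If $B$ maps to a $G$-tree, then every monomorphism into $B$ is $\cI$-normal. The $\cI$-normal monomorphisms are closed under retracts, and they are exactly the maps built from the boundary inclusions $\partial\bT\to\bT$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:sieve}, since $\mathrm{Aut}(S)$ acts freely on $\Hom_\Omega(S,T)$. In particular boundary inclusions are $\cI$-normal. The defining condition is preserved by pushouts, transfinite composites and retracts. Conversely, let $A\to B$ be $\cI$-normal. Then $A\cup\mathrm{sk}_nB$ is obtained from $A\cup\mathrm{sk}_{n-1}B$ by attaching $G\times_{G_x}\Omega[T]$ along its boundary, for one $x$ in each orbit of isomorphism classes of non-degenerate dendrices outside $A$ with $n$ vertices. Indeed, after forgetting the action this is the usual skeletal filtration of a normal monomorphism.
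\end{proof}

We record the two closest earlier results. They will be used only for comparison. The horns which occur in them are described in the next section.

\begin{thm}[Ba\v{s}i\'c-Nikolaus \cite{BN14}]\label{thm:BN}
The normal monomorphisms and the fully Kan dendroidal sets are the cofibrations and the fibrant objects of a model structure on $\dSet$, and this model structure presents connective spectra.
\end{thm}

\begin{thm}[Pereira \cite{Per18}]\label{thm:Per}
Let $G$ be finite and let $\cF$ consist of all subgroups. There is a model structure on $\dSet^G$ whose cofibrations are the $\cI$-normal monomorphisms and whose fibrant objects are those with fillers for the inner horns of admissible trees at orbits of inner edges.
\end{thm}

\section{Fully Kan $G$-dendroidal sets}

\begin{definition}\label{def:horn}
Let $(H,T)$ be an admissible tree. A \emph{horn} $\Lambda\subset\Omega[T]$ is the union of all faces other than certain \emph{missing} ones. There are three types.
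\begin{itemize}
\item For a non-empty $H$-invariant set $V$ of inner edges, the \emph{inner horn} $\Lambda^V[T]$ misses the faces $T-D$ with $D\subset V$.
\item For a non-empty $H$-invariant set $V$ of top vertices, the \emph{leaf horn} $\Lambda^V[T]$ misses the faces $T-D$ with $D\subset V$.
\item Let $u$ be the root vertex and let $e$ be an $H$-fixed input of $u$ such that all other inputs are leaves. Write $T-u$ for the maximal subtree with root $e$. The \emph{root horn} $\Lambda^{u,e}[T]$ misses $T$ and $T-u$.
\end{itemize}
The induced map $\bLam=G\times_H\Lambda\to\bT$ is a \emph{horn inclusion}.
\end{definition}

In each case a face which contains a missing face is itself missing, so no missing face lies in $\Lambda$. The leaf horn of a corolla is its leaf inclusion.

\begin{definition}
A map in $\dSet^G$ is a \emph{horn fibration} if it has the right lifting property against all horn inclusions. An object $X$ is \emph{fully Kan} if $X\to *$ is a horn fibration. The weakly saturated class generated by the horn inclusions is the class of \emph{anodyne} maps.
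\end{definition}

\begin{remark}\label{rem:orbits}
\begin{itemize}
\item It makes no difference to allow only single orbits $V$ in Definition \ref{def:horn}, see Lemma \ref{lem:orbits}. Hence for the trivial group we recover the fully Kan dendroidal sets of \cite{BN14}.
\item The simplicial horns occur among the horns of linear trees. So if $X$ is fully Kan, then $i^*X^H$ is a Kan complex for every $H\in\cF$.
\end{itemize}
\end{remark}

Let $J_n$ be the dendroidal set whose $S$-dendrices are all labellings of the edges of $S$ by elements of $\{0,\dots,n\}$. It is the nerve of the indiscrete operad on $n+1$ colours, and we give it the trivial $G$-action. It is functorial for all maps of label sets, so $J_\bullet$ is a cosimplicial object. Note that $J_0$ is terminal. For a subcomplex $P\subset\Delta[n]$, let $J(P)\subset J_n$ consist of the dendrices whose labels span a simplex of $P$.

The following theorem contains the combinatorics that we need.

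\begin{thm}\label{THMANODYNE}
Let $\bT=G\times_H\Omega[T]$ be a $G$-tree.
\begin{enumerate}
\item\label{an1} The leaf inclusion of $\bT$ is anodyne. If $T$ has at least two vertices and $\bLam\subset\bT$ is a horn, then $\eta_{\lambda\bT}\to\bLam$ is built from horn inclusions of trees with fewer vertices than $T$.
\item\label{an2} For $n\geq1$ and $0\leq k\leq n$ the following inclusion is anodyne:
\[ \big(\partial\bT\times J_n\big)\cup\big(\bT\times J(\Lambda^k[n])\big)\longrightarrow\bT\times J_n. \]
\item\label{an3} For $n\geq0$ and every horn $\bLam\subset\bT$ the following inclusion is anodyne:
\[ \big(\bLam\times J_n\big)\cup\big(\bT\times J(\partial\Delta[n])\big)\longrightarrow\bT\times J_n. \]
\end{enumerate}
\end{thm}

The proof is given in the last two sections, which do not depend on the intervening ones. Part \eqref{an1} is Lemma \ref{lem:leaves}, and parts \eqref{an2} and \eqref{an3} are Lemmas \ref{lem:prod1} and \ref{lem:prod2}.

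For $B,X\in\dSet^G$ we define a simplicial set by
\[ \sHom(B,X)_n=\Hom_{\dSet^G}(B\times J_n,X). \]

\begin{corollary}\label{cor:sm7}
Let $A\to B$ be $\cI$-normal and let $X\to Y$ be a horn fibration. Then
\[ \sHom(B,X)\longrightarrow\sHom(A,X)\times_{\sHom(A,Y)}\sHom(B,Y) \]
is a Kan fibration. It is a trivial fibration if $A\to B$ is anodyne.
\end{corollary}
\begin{proof}
The construction $P\mapsto J(P)$ preserves unions and intersections of subcomplexes of $\Delta[n]$. Hence a map $P\to\sHom(B,X)$ is the same as a map $B\times J(P)\to X$. For boundary inclusions and horn inclusions the claims therefore follow from parts \eqref{an2} and \eqref{an3} of Theorem \ref{THMANODYNE}. The maps $A\to B$ for which either conclusion holds form a weakly saturated class.
\end{proof}

\begin{example}
Let $\pi$ be a $G$-module. Let $N_d(\pi)$ have as dendrices the labellings of edges by elements of $\pi$ in which the output of each vertex is the sum of its inputs. Maps into $N_d(\pi)$ extend uniquely along leaf inclusions, by addition, and along root horns of corollas, by subtraction. By Theorem \ref{THMANODYNE}\eqref{an1} and induction they extend uniquely along all horn inclusions. So $N_d(\pi)$ is fully Kan. Filling the leaf horn of the corolla with leaves $H/K$ gives the transfer $\pi^K\to\pi^H$. This also explains why a root horn of a corolla may only omit a \emph{fixed} leaf. To fill in the leaves $H/K$ from the root in $N_d(\mathbb{Z})$, one would have to divide by the index $[H:K]$.
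\end{example}

\section{The stable model structure}

Let $\cS$ be the $\infty$-category of spaces and let $\cP=\mathrm{Fun}(\Omega_\cI^{op},\cS)$. Regarding sets as discrete spaces, we obtain a functor
\[ \Phi\colon\dSet^G\to\cP,\qquad (\Phi X)(\bT)=\Hom_{\dSet^G}(\bT,X). \]
It sends $G$-trees to representables. For $\bT=G\times_H\Omega[T]$, the set $(\Phi X)(\bT)$ consists of the fixed points of the conjugation action of $H$ on $X_T$. Therefore $\Phi$ preserves pullbacks, coproducts, pushouts along monomorphisms and transfinite composites of monomorphisms. Here we use that these limits and colimits of sets are also limits and colimits in $\cS$.

\begin{definition}
Let $\cL\subset\cP$ be the full subcategory of objects which are local with respect to the images of the horn inclusions. Let $L\colon\cP\to\cL$ be the localization functor and put $\cK=L\Phi$. A map $f$ in $\dSet^G$ is a \emph{stable equivalence} if $\cK f$ is an equivalence.
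\end{definition}

\begin{lemma}\label{lem:we}
The following maps are stable equivalences: anodyne maps, the projections $X\times J_1\to X$, and maps with the right lifting property against all $\cI$-normal monomorphisms.
\end{lemma}
\begin{proof}
For anodyne maps this follows from the properties of $\Phi$ just listed. For the other two classes we make a reduction. For any $f\colon X\to Y$, the map $\Phi f$ is the colimit of the maps $\Phi(X\times_Y\bT)\to\Phi\bT$ over all $\bT\to Y$, because colimits in $\cP$ are universal. Both classes are stable under pullback, so we may assume that the target is a $G$-tree $\bT$.

The inclusion $\bT\to\bT\times J_1$ at the label $0$ has the left lifting property against horn fibrations, by Corollary \ref{cor:sm7} for $\emptyset\to\bT$. So it is anodyne, and the projection is a stable equivalence. This settles the second class. It follows that $\cK$ takes $J_1$-homotopic maps to homotopic maps.

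Now let $p\colon X\to\bT$ be in the third class. It has a section $s$. The inclusion $X\sqcup X\to X\times J_1$ is $\cI$-normal by Lemma \ref{lem:normal}, and lifting against it gives a $J_1$-homotopy between $sp$ and the identity. Hence $\cK s$ is inverse to $\cK p$.
\end{proof}

\begin{thm}\label{thm:model}
The $\cI$-normal monomorphisms and the stable equivalences are the cofibrations and the weak equivalences of a left proper, combinatorial model structure on $\dSet^G$. We call it the \emph{stable model structure}.
\end{thm}
\begin{proof}
We use Smith's theorem \cite[Theorem 1.7 and Proposition 1.15]{Bek00}. It produces a combinatorial model structure on a locally presentable category from a set of generating cofibrations and a class $W$, under the following conditions: $W$ is accessible and accessibly embedded in the arrow category, is closed under retracts and satisfies two-out-of-three; $W$ contains the maps with the right lifting property against the generators; and the cofibrations in $W$ are closed under pushouts and transfinite composites.

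We take the boundary inclusions as generators. The $\infty$-category $\cL$ is presented by a left Bousfield localization of the projective model structure on simplicial presheaves on $\Omega_\cI$. The stable equivalences are the preimage of its weak equivalences under an accessible functor, which gives the first condition \cite[A.2.6]{HTT}. The second condition is Lemma \ref{lem:we}. The third one and left properness hold because $\cK$ preserves pushouts along monomorphisms and transfinite composites of monomorphisms.
\end{proof}

To identify the fibrant objects we compute $\cK X$ for fully Kan $X$. Let $RX\in\cP$ be given by $\bT\mapsto\sHom(\bT,X)$. The inclusion of vertices is a natural map $\Phi X\to RX$.

\begin{lemma}\label{lem:R}
Let $X$ be fully Kan. There are natural equivalences
\begin{enumerate}
\item $\sHom(B,X)\simeq\Map_\cP(\Phi B,RX)$ for $\cI$-normal $B$,
\item $\cK X\simeq RX$,
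\item $RX(\eta_{G/H})\simeq i^*X^H$ for $H\in\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The right side is the right Kan extension of the restriction of $\sHom(-,X)$ to $G$-trees. So there is a natural map from left to right, and it is an equivalence when $B$ is a $G$-tree. Both sides turn the coproducts, pushouts and the union in the skeletal filtration of $B$ into homotopy limits; for the left side this is Corollary \ref{cor:sm7}. Since $\partial\bT$ has smaller dimension than $\bT$, the claim follows by induction over skeleta.

(2) By (1) and Corollary \ref{cor:sm7} the presheaf $RX$ lies in $\cL$. It is the colimit of the simplicial object $\Phi(X^{J_\bullet})$, where $X^{J_n}$ is the exponential in $\dSet^G$. So it suffices to show that each $X\to X^{J_n}$ is a stable equivalence. Evaluation at the label $0$ is a retraction of this map. The map of labels $(j,0)\mapsto j$, $(j,1)\mapsto0$ defines $J_n\times J_1\to J_n$, and hence a $J_1$-homotopy between the identity of $X^{J_n}$ and the other composite. Now apply Lemma \ref{lem:we}.

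(3) We have $\eta\times J_n=i_!E[n]$, where $E[n]$ is the nerve of the indiscrete groupoid on $\{0,\dots,n\}$. Thus $RX(\eta_{G/H})=\Hom(E[\bullet],i^*X^H)$. The inclusion $\Delta[\bullet]\to E[\bullet]$ is a levelwise weak equivalence of Reedy cofibrant cosimplicial simplicial sets. It therefore induces a weak equivalence on maps into the Kan complex $i^*X^H$.
\end{proof}

\begin{thm}\label{thm:fibrant}
\begin{enumerate}
\item The stably fibrant objects are the fully Kan $G$-dendroidal sets. A map with fully Kan target is a stable fibration if and only if it is a horn fibration.
\item A map $X\to Y$ of fully Kan objects is a stable equivalence if and only if $i^*X^H\to i^*Y^H$ is a weak equivalence for all $H\in\cF$.
\item In the situation of Theorem \ref{thm:Per} the stable model structure is a left Bousfield localization of Pereira's. For the trivial group it is the model structure of Theorem \ref{thm:BN}.
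\end{enumerate}
\end{thm}
\begin{proof}
(1) Horn inclusions are trivial cofibrations, so stable fibrations are horn fibrations. Conversely let $p\colon X\to Y$ be a horn fibration with $Y$ fully Kan. Factor $p$ as a trivial cofibration $X\to X'$ followed by a stable fibration $q$. Then factor $X\to X'$ as an anodyne map $j$ followed by a horn fibration $p'$:
\[ X\xrightarrow{\ j\ }X''\xrightarrow{\ p'\ }X'\xrightarrow{\ q\ }Y. \]
The objects $X'$ and $X''$ are fully Kan and $p'$ is a stable equivalence. By Lemma \ref{lem:R}, the map $\sHom(B,p')$ is a weak equivalence for every $\cI$-normal $B$. Hence the Kan fibration which Corollary \ref{cor:sm7} associates to $\partial\bT\to\bT$ and $p'$ is a weak equivalence, and so it is surjective on vertices. This says that $p'$ is a trivial fibration. Since $p$ has the right lifting property against $j$, it is a retract of the stable fibration $qp'$. The case $Y=*$ identifies the fibrant objects.

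(2) Leaf inclusions are anodyne, so $RX(\bT)$ is equivalent to the product of the spaces $RX(\eta_O)$ over the orbits $O\subset\lambda\bT$. Now use Lemma \ref{lem:R}.

(3) For two model structures with the same cofibrations, an inclusion between the classes of fibrant objects is equivalent to the opposite inclusion between the classes of weak equivalences \cite[Proposition E.1.10]{Joy08}. So the claim follows from (1) and Remark \ref{rem:orbits}.
\end{proof}

\begin{proposition}\label{prop:L}
Let $\gamma\colon\dSet^G\to\cM$ be the $\infty$-categorical localization at the stable equivalences. Then $\cK$ induces an equivalence $\overline\cK\colon\cM\to\cL$.
\end{proposition}
\begin{proof}
The $\infty$-category $\cM$ is cocomplete. Its coproducts and pushouts are computed by coproducts of cofibrant objects and by pushouts along cofibrations between cofibrant objects \cite[Chapter 7]{Cis19}. Hence $\overline\cK$ preserves colimits. It is conservative by the definition of stable equivalences.

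Let $\Psi\colon\cP\to\cM$ be the colimit preserving extension of $\gamma|_{\Omega_\cI}$. Then $\overline\cK\Psi\simeq L$, because both functors preserve colimits and they agree on representables. So $\Psi$ inverts the maps inverted by $L$. It therefore factors as $\overline\Psi L$, and $\overline\cK\,\overline\Psi\simeq\mathrm{id}$. The natural map
\[ \Psi\Phi X=\colim_{\bT\to X}\gamma\bT\longrightarrow\gamma X \]
is sent by $\overline\cK$ to the equivalence $\colim_{\bT\to X}L\Phi\bT\to L\Phi X$. Thus it is an equivalence. This gives $\overline\Psi\,\overline\cK\gamma\simeq\gamma$, and so $\overline\Psi\,\overline\cK\simeq\mathrm{id}$.
\end{proof}

\section{Equivalence to connective $G$-spectra}

Consider $G$-sets with finitely many orbits and with stabilizers in $\cF$. A map $C\to A$ between them is \emph{admissible} if each fibre $C_a$ is an admissible $G_a$-set. By Definition \ref{def:indexing} admissible maps are closed under composition and pullback. So these $G$-sets are the objects of a $(2,1)$-category $\cA$ whose morphisms from $A$ to $B$ are the spans
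\[ A\longleftarrow C\longrightarrow B \]
with admissible left leg. Disjoint union is both the product and the coproduct in $\cA$.

\begin{definition}[cf.\ \cite{Bar17}]
An \emph{$\cI$-Mackey functor} in an $\infty$-category $\mathcal{C}$ is a functor $\cA^{op}\to\mathcal{C}$ which preserves finite products. They form an $\infty$-category $\Mack(\mathcal{C})$.
\end{definition}

A span acts on a Mackey functor by restriction along its right leg followed by transfer along its left leg. For $M\in\Mack(\cS)$ the transfers along fold maps make each $M(A)$ an $E_\infty$-monoid, and this identifies $\Mack(\cS)$ with Mackey functors in $E_\infty$-monoids \cite[Section 2]{GGN15}. We call $M$ \emph{group-like} if all $\pi_0M(A)$ are groups. By the recognition principle, $\Omega^\infty$ identifies $\Mack(\Sp_{\geq0})$ with the group-like objects of $\Mack(\cS)$.

A map $f\colon\bS\to\bT$ of $G$-trees determines a span
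\[ \lambda\bS\longleftarrow\lambda(f)\longrightarrow\lambda\bT,\qquad\lambda(f)=\{(s,t)\in\lambda\bS\times\lambda\bT\mid t\text{ lies above }f(s)\}. \]
Its left leg is admissible by Lemma \ref{lem:sieve}. Given a second map $g$ with source $\bT$, each leaf above $gf(s)$ lies above $g(t)$ for exactly one leaf $t$ above $f(s)$. So the composite of the spans $\lambda(f)$ and $\lambda(g)$ is isomorphic to $\lambda(gf)$. These spans are relations, so isomorphisms between them are unique and no coherence has to be checked. We obtain a functor $\lambda\colon\Omega_\cI\to\cA$.

Write $h_A=\Phi(\eta_A)$ for $A\in\cA$. This is the coproduct of the representables $\Phi(\eta_O)$ over the orbits $O\subset A$. We call $Z\in\cP$ \emph{special} if it is local with respect to the leaf inclusions, that is, if all the maps
\[ Z(\bT)\longrightarrow\prod_{O\subset\lambda\bT}Z(\eta_O) \]
are equivalences. Let $L'\colon\cP\to\cP^{sp}$ be the localization onto the special presheaves. For $M\in\Mack(\cS)$ the presheaf $\lambda^*M$ is special, and
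\begin{equation}\label{eq:corep}
\Map_\cP(h_A,\lambda^*M)\simeq M(A).
\end{equation}
The next lemma plays the role of the special Barratt-Priddy-Quillen theorem in \cite{BM20}.

\begin{lemma}\label{lem:BPQ}
Let $Z_A=\lambda^*\cA(-,A)$ and let $u\colon h_A\to Z_A$ correspond to the identity of $A$. Then the induced map $\bar u\colon L'h_A\to Z_A$ is an equivalence.
\end{lemma}
\begin{proof}
The space $Z_A(\bT)$ is the groupoid of spans $\lambda\bT\leftarrow C\to A$. So the category of elements $\cE$ of $Z_A$ is an ordinary category, with objects $\varepsilon=(\bT,C)$. A morphism $(\bS,C')\to(\bT,C)$ consists of a map $f\colon\bS\to\bT$ and a $G$-map $\varphi\colon C'\to C$ over $A$ which takes each fibre $C'_s$ bijectively onto the union of the fibres $C_t$ with $t$ above $f(s)$.

We identify $\cP_{/Z_A}$ with presheaves on $\cE$ and write $y$ for the Yoneda embedding of $\cE$. The set $h_A(\bT)$ is empty unless $\bT$ is linear. In the linear case $u$ is the inclusion of those components of $Z_A(\bT)$ for which the left leg is bijective. So $h_A$ is a subterminal presheaf on $\cE$.

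For $\varepsilon=(\bT,C)$, form $\widehat\bT$ by grafting onto each leaf $t$ the corolla with set of leaves $C_t$. This is a $G$-tree, since $C\to\lambda\bT$ is admissible, and $\lambda\widehat\bT=C$. Let $\widehat\varepsilon=(\widehat\bT,C)$, with the identity as left leg. A morphism $(f,\varphi)$ induces a map $\widehat f\colon\widehat\bS\to\widehat\bT$, given by $f$ on the old edges and by $\varphi$ on the new ones. Indeed, the new vertex on $s$ goes to the operation with output $f(s)$ whose inputs are all leaves of $\widehat\bT$ above $f(s)$. Thus $\varepsilon\mapsto\widehat\varepsilon$ is an endofunctor of $\cE$, and the inclusions $\bT\subset\widehat\bT$ with $\varphi=\mathrm{id}_C$ form a natural transformation $\varepsilon\to\widehat\varepsilon$.

Let $\ell(\varepsilon)\subset y(\widehat\varepsilon)$ consist of the morphisms whose underlying map factors through the leaves of $\widehat\bT$. This is functorial in $\varepsilon$ because $\widehat f$ preserves leaves. The source of such a morphism is linear and has a bijective left leg, so $\ell(\varepsilon)$ has a unique map to $h_A$. We obtain a diagram
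\begin{equation}\label{eq:zigzag}
y(\varepsilon)\longrightarrow y(\widehat\varepsilon)\longleftarrow\ell(\varepsilon)\longrightarrow h_A
\end{equation}
in $\cP_{/Z_A}$ which is natural in $\varepsilon$. In $\cP$ its middle arrow is the leaf inclusion of $\widehat\bT$. Now take the colimit over $\cE$ and apply $L'$. The first term becomes the special presheaf $Z_A$ and the middle arrow becomes an equivalence. The result is a map $r\colon Z_A\to L'h_A$ over $Z_A$, so that $\bar ur\simeq\mathrm{id}$.

It remains to show that $ru$ is the localization map $h_A\to L'h_A$. We check this on the summand of an orbit $O\subset A$. There $u$ is the element $\varepsilon=(\eta_O,O)$ of $Z_A$, and $ru$ is the composite of \eqref{eq:zigzag} after applying $L'$. In this case $\widehat\bT=O\times\Omega[L_1]$. The first two arrows are its root and leaf inclusions, and the last one is induced by $O\subset A$. The first two arrows are both sections of the degeneracy $\widehat\bT\to\eta_O$. Since $L'$ inverts one of them, it inverts the degeneracy and identifies the two sections. This proves the claim, and so $r\bar u\simeq\mathrm{id}$.
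\end{proof}

\begin{proposition}\label{prop:mack}
The functor $\lambda^*\colon\Mack(\cS)\to\cP^{sp}$ is an equivalence. It identifies the group-like Mackey functors with $\cL$.
\end{proposition}
\begin{proof}
Both $\infty$-categories are presentable and are defined by conditions on finite products. So limits and sifted colimits in them are computed objectwise, and $\lambda^*$ preserves these. In particular it has a left adjoint $\lambda_!$. By \eqref{eq:corep} we have $\lambda_!L'h_A\simeq\cA(-,A)$, and the unit at $L'h_A$ is the equivalence of Lemma \ref{lem:BPQ}. Every presheaf is a sifted colimit of finite coproducts of representables, and $L'$ takes such a coproduct to an object of the form $L'h_A$. Hence the unit is always an equivalence. Moreover $\lambda^*$ is conservative by \eqref{eq:corep}. This proves the first claim.

Leaf inclusions are anodyne, so $\cL\subset\cP^{sp}$. By Theorem \ref{THMANODYNE}\eqref{an1} and induction on the number of vertices, a special presheaf lies in $\cL$ as soon as it is local with respect to the root horns of corollas. Consider an admissible $H$-corolla with leaves $B\sqcup\{e\}$, and put $A=G\times_HB$. Restriction of $\lambda^*M$ to the root horn at $e$ is the map
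\[ M(A)\times M(G/H)\longrightarrow M(A)\times M(G/H),\qquad(x,y)\longmapsto(x,\mathrm{tr}(x)+y), \]
where $\mathrm{tr}$ is the transfer along $A\to G/H$. If $M$ is group-like, this map is an equivalence on each fibre over $M(A)$, hence an equivalence. Conversely, if it is an equivalence when $B$ is a point, then $\pi_0M(G/H)$ is a group.
\end{proof}

\begin{thm}\label{thm:equivalence}
The underlying $\infty$-category of the stable model structure on $\dSet^G$ is equivalent to $\Mack(\Sp_{\geq0})$. If a fully Kan object $X$ corresponds to $M$, then $\Omega^\infty M(G/H)\simeq i^*X^H$ for all $H\in\cF$.

In particular, for finite $G$ and the complete indexing system, the stable model structure presents connective genuine $G$-spectra. A $G$-tree $\bT$ corresponds to $\Sigma^\infty_+\lambda\bT$.
\end{thm}
\begin{proof}
The first two statements follow from Propositions \ref{prop:L} and \ref{prop:mack} and Lemma \ref{lem:R}. For finite $G$ and the complete indexing system, the theorem of Guillou and May \cite{GM24}, in the form of \cite[Appendix A]{CMNN}, identifies genuine $G$-spectra with $\Mack(\Sp)$. The value at $G/H$ is the spectrum of $H$-fixed points, so the connective objects correspond. Finally $\cK\bT$ corepresents $M\mapsto\Omega^\infty M(\lambda\bT)$, as does $\Sigma^\infty_+\lambda\bT$.
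\end{proof}

\begin{remark}
\begin{itemize}
\item Combinatorial model categories with equivalent underlying $\infty$-categories are connected by a zigzag of Quillen equivalences, see \cite{Dug01} and \cite[A.3.7]{HTT}. In this sense the stable model structure is Quillen equivalent to every combinatorial model for $\Mack(\Sp_{\geq0})$.
\item For profinite $G$ and the complete indexing system, $\Mack(\Sp)$ is Barwick's model for genuine $G$-spectra. It is compared with the other models in \cite{BBB24}.
\item For finite $G$ and an indexing system on the family of all subgroups, Marc \cite{Mar24} identifies $\Mack(\cS)$ with the algebras over the corresponding $N_\infty$-operad.
\end{itemize}
\end{remark}

\section{Horns and stable fibrations}

Theorem \ref{thm:fibrant} describes the fibrations with fibrant target. We now show that no description of this kind exists for general targets. Fix $H\in\cF$. An object $B$ over $\eta_{G/H}$ is $\cI$-normal and is the image under $i_!$ of a $G$-simplicial set. We write $B/G$ for the simplicial set of orbits. A \emph{homology equivalence} is a map which induces isomorphisms on integral homology.

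\begin{lemma}\label{lem:homology}
\begin{enumerate}
\item If $Q\to Q'$ is a homology equivalence of simplicial sets, then $G/H\times i_!Q\to G/H\times i_!Q'$ is a stable equivalence.
\item If $A\to B$ is a stable equivalence over $\eta_{G/H}$, then $A/G\to B/G$ is a homology equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:mack} the stable equivalences are the maps inverted by the functors $\Map_\cP(\Phi(-),\lambda^*\Omega^\infty M)$ for all $M\in\Mack(\Sp_{\geq0})$.

(1) The presheaf $\Phi(G/H\times i_!Q)$ is the colimit of the representables of $G/H\times\Omega[L_n]$ over the category of simplices of $Q$. On this diagram $\lambda$ is constant with value $G/H$. So the mapping space in question is $\Map(\Sigma^\infty_+Q,M(G/H))$. A homology equivalence induces an equivalence of suspension spectra.

(2) Let $\pi$ be an abelian group. The $G$-invariant functions with values in $\pi$ form a Mackey functor, with transfers given by summation over fibres. Let $M$ be the $n$-fold suspension of its Eilenberg-MacLane object. On linear $G$-trees $\lambda^*\Omega^\infty M$ is constant with value $K(\pi,n)$. Only linear $G$-trees map to $B$, so
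\[ \Map_\cP(\Phi B,\lambda^*\Omega^\infty M)\simeq\Map\big(|\Omega_\cI/B|,K(\pi,n)\big). \]
Passing to orbits defines a functor from $\Omega_\cI/B$ to the category of simplices of $B/G$, and hence a natural map $|\Omega_\cI/B|\to B/G$. If $B$ is a $G$-tree, both sides are contractible. Both sides turn the skeletal filtration into homotopy colimits, the left one because it is the colimit of the presheaf $\Phi B$. So the map is always an equivalence. It follows that $A/G\to B/G$ induces isomorphisms on cohomology with all coefficients $\pi$.
\end{proof}

We call a $G$-dendroidal set \emph{finite} if it has finitely many orbits of isomorphism classes of non-degenerate dendrices. Horns are finite.

\begin{thm}\label{thm:negative}
The stable fibrations are not characterized by the right lifting property against any class of maps with finite domains. In particular the horn inclusions do not generate the trivial cofibrations. There is no model structure on $\dSet^G$ with the $\cI$-normal monomorphisms as cofibrations and the horn fibrations as fibrations.
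\end{thm}
\begin{proof}
We construct objects $X_1\subset X_2\subset\cdots$ over $\eta_{G/H}$ such that each $X_j\to\eta_{G/H}$ is a stable fibration, while their union is not. This proves the first two claims, since a map from a finite object to the union factors through some $X_j$. The last claim follows because a model structure is determined by its cofibrations and its fibrant objects.

Let $U$ be McLain's group \cite{McL54} of upper unitriangular matrices over $\mathbb{F}_2$, with rows and columns indexed by $\mathbb{Q}$ and finitely many non-zero entries off the diagonal. It is generated by the elementary matrices $e_{ac}$ with $a<c$, and $e_{ac}=[e_{ab},e_{bc}]$ for $a<b<c$. So $U$ is a non-trivial perfect group. Exhausting $\mathbb{Q}$ by finite sets writes $U$ as an increasing union of finite $2$-groups $U_j$. Put $X_j=G/H\times i_!BU_j$.

The Kan complex $BU_j$ is nilpotent and therefore local for integral homology \cite{Bou75}. This means that maps into it extend along all injective homology equivalences. A lifting problem for a trivial cofibration $A\to B$ against $X_j\to\eta_{G/H}$ amounts to extending a map $A/G\to BU_j$ over $B/G$. It has a solution by Lemma \ref{lem:homology}(2). So $X_j\to\eta_{G/H}$ is a stable fibration.

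The union of the $X_j$ is $G/H\times i_!BU$. Quillen's plus construction gives an injective homology equivalence $BU\to BU^+$ with $BU^+$ simply connected. By Lemma \ref{lem:homology}(1) the map $G/H\times i_!BU\to G/H\times i_!BU^+$ is a trivial cofibration over $\eta_{G/H}$. If the union were a stable fibration over $\eta_{G/H}$, then $BU$ would be a retract of $BU^+$. This is impossible because $\pi_1BU=U\neq1$.
\end{proof}

\section{Proof of Theorem \ref{THMANODYNE}, part I}\label{partI}

All our anodyne maps are obtained from one criterion. It is in the spirit of the characteristic edge arguments of \cite{MW09,Per18,BP20} and of the pairings of simplices in \cite{Mos20}.

Let $(H,T)$ be admissible and let $A\subset B$ be $H$-dendroidal sets over $\Omega[T]$. We suppress the induction from $H$ to $G$ in the notation. A \emph{cell} is an isomorphism class of non-degenerate dendrices of $B$ outside $A$. For a cell $x\colon\Omega[S]\to B$ the pair $(H_x,S)$ is admissible by Lemma \ref{lem:sieve}. Suppose that we are given a horn of $(H_x,S)$, and that the restrictions of $x$ to its missing faces are pairwise distinct cells. Then we call the set of these cells a \emph{block}, and $x$ its \emph{top cell}.

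\begin{lemma}[Block argument]\label{lem:block}
Suppose that the cells are partitioned into blocks in an $H$-invariant way. Suppose further that there is an $H$-invariant height function from the blocks to a well-ordered set with the following property: the restriction of a top cell to a face which is not missing either lies in $A$ or is a degeneracy of a cell of smaller height. Then $A\to B$ is built from the horn inclusions belonging to the blocks.
\end{lemma}
\begin{proof}
Let $B_{<\alpha}$ consist of $A$ and the degeneracies of the cells of height less than $\alpha$, and define $B_{\leq\alpha}$ in the same way. These are invariant subobjects by hypothesis, since a face of a cell is a face of the top cell of its block. Choose one block in each orbit of blocks of height $\alpha$. Its top cell $x\colon\Omega[S]\to B$ is its unique cell with the most vertices, so the stabilizer of the block is $H_x$. Moreover $x$ maps the horn into $B_{<\alpha}$. Attach $H\times_{H_x}\Omega[S]$ to $B_{<\alpha}$ along this horn, for all chosen blocks. The new dendrices of the pushout are the degeneracies of the missing faces. The missing faces correspond bijectively to the cells of height $\alpha$, and these cells have trivial stabilizers in the automorphism groups of their trees. So the pushout is $B_{\leq\alpha}$.
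\end{proof}

In the rest of this section $B$ is a subobject of $\Omega[T]$, so cells are faces of $T$. Unless we say otherwise, the height of a block is the number of vertices of its top cell.

\begin{lemma}\label{lem:orbits}
Let $V\subset V'$ be non-empty invariant sets, both of inner edges or both of top vertices. Then $\Lambda^{V'}[T]\to\Lambda^V[T]$ is built from horn inclusions of trees with fewer vertices than $T$. Consequently the root horns and the horns at single orbits generate all anodyne maps.
\end{lemma}
\begin{proof}
The cells are the faces $T-D$ with $D\subset V'$ and $D\not\subset V$. We group them according to the non-empty set $W=D\setminus V$. Those with a given $W$ are the missing faces of $\Lambda^V[T-W]$. Any other face of $T-W$ lies in $\Lambda^{V'}[T]$ or belongs to a strictly larger set $W$. So Lemma \ref{lem:block} applies. The last claim follows by induction on the number of vertices, taking for $V$ an orbit in $V'$.
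\end{proof}

\begin{lemma}\label{lem:leaves}
Let $\ell T\subset\Omega[T]$ be the union of the leaves. Then $\ell T\to\Omega[T]$ is built from horn inclusions of trees with at most as many vertices as $T$. If $T$ has at least two vertices and $\Lambda$ is a horn, then $\ell T\to\Lambda$ is built from horn inclusions of trees with fewer vertices than $T$.
\end{lemma}
\begin{proof}
The first claim is clear if $T$ has at most one vertex. Otherwise it follows from the second claim for any inner horn. We prove the second claim for each type of horn, starting with the inner ones.

\medskip\noindent\textbf{Inner horns.} By Lemma \ref{lem:orbits} we may assume that $\Lambda$ is the horn at all inner edges. It consists of the faces whose outer closure is not $T$. Each vertex $v$ gives a block consisting of its corolla and its output edge; these are the missing faces of the leaf horn of that corolla. Each proper subtree $S$ with at least two vertices gives a block consisting of the faces with outer closure $S$; these are the missing faces of the horn of $S$ at all its inner edges. This is a partition of the cells. We order the blocks of the first kind by decreasing distance from the root. After them come the blocks of the second kind, by increasing number of vertices. The inputs of $v$ are leaves or outputs of earlier vertices, and a face of $S$ which is not missing has a smaller outer closure. So Lemma \ref{lem:block} applies.

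\medskip\noindent\textbf{Leaf horns.} By Lemma \ref{lem:orbits} we may assume that $\Lambda$ is the horn at all top vertices. For a face $F$ not contained in $\ell T$, define a face $F^+$ as follows. On each leaf $e$ of $F$ which is not a leaf of $T$, graft the corolla whose inputs are the leaves of $T$ above $e$. Then $S=F^+$ has at least one vertex and all its leaves are leaves of $T$. For any such face $S$, the faces with $F^+=S$ are obtained from $S$ by removing some top vertices. So they are the missing faces of the horn of $S$ at all its top vertices. For $S\neq T$ these blocks partition the cells. If a face $F$ of $S$ is not missing, then it is a leaf of $T$ or $F^+$ is a proper face of $S$. So Lemma \ref{lem:block} applies.

\medskip\noindent\textbf{Root horns.} Let $\Lambda=\Lambda^{u,e}[T]$. The edge $e$ is inner, and the first claim for $T-e$ takes care of $\ell T\to\Omega[T-e]$. The cells of $\Omega[T-e]\to\Lambda$ are the faces containing $e$, other than $T$ and $T-u$. They come in pairs $\{F,F\cup u\}$, where $F$ is a proper face of $T-u$ with root $e$, and $F\cup u$ is obtained by grafting $F$ onto the corolla of $u$. Such a pair consists of the missing faces of $\Lambda^{u,e}[F\cup u]$. Any other face of $F\cup u$ avoids $e$ or belongs to the pair of a proper face of $F$. So Lemma \ref{lem:block} applies once more.
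\end{proof}

\section{Proof of Theorem \ref{THMANODYNE}, part II}\label{partII}

We now apply the block argument inside $\Omega[T]\times J_n$. A map from a tree to $T$ is a degeneracy followed by a face. Hence a non-degenerate dendrex of $\Omega[T]\times J_n$ is, up to isomorphism, a pair $(F,w)$ of the following kind. Here $F$ is a face of $T$, and $w$ assigns to each edge $e$ of $F$ a non-empty word $w_e$ in the letters $0,\dots,n$ in which neighbouring letters are distinct. The underlying tree $S$ arises by subdividing each edge $e$ into as many edges as $w_e$ has letters. We read words from top to bottom and identify the letters with the edges of $S$.

Restriction to a face $S'$ of $S$ replaces $F$ by a face $F'$ and the words by subwords. The face $S'$ is determined by $F'$ and the letters which it contains. The associated non-degenerate dendrex is obtained by merging equal neighbours.

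To \emph{toggle} the letter $k$ at one end of a word means to delete the letter at that end if it is $k$, and to add a $k$ there otherwise. This is an involution on words without equal neighbours. It exchanges the empty word with the one-letter word $(k)$. In both proofs below every cell has a distinguished letter $k$. We write $p$ for the number of occurrences of letters other than $k$ in the cell, and $q$ for the number of vertices of the top cell of its block. The constructions involve no choices, so they are $H$-invariant.

\begin{lemma}\label{lem:prod1}
For $n\geq1$ and $0\leq k\leq n$ the inclusion
\[ \big(\partial\Omega[T]\times J_n\big)\cup\big(\Omega[T]\times J(\Lambda^k[n])\big)\longrightarrow\Omega[T]\times J_n \]
is built from horn inclusions.
\end{lemma}
\begin{proof}
The cells are the pairs $(T,w)$ in which every letter other than $k$ occurs. For such a cell let $N$ be the set of edges $e$, other than the root, with $w_e\neq(k)$.

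\medskip\noindent\textbf{Case $N\neq\emptyset$.} The block of the cell is obtained by toggling $k$ at the lower ends of the words on any subset of $N$. In the top cell all words on $N$ end in $k$. These final letters are inner edges, since each has a vertex of $T$ below it and another letter above it. The block consists of the missing faces of the inner horn at these letters.

\medskip\noindent\textbf{Case $N=\emptyset$.} The word on the root differs from $(k)$ because $n\geq1$. The block consists of the two cells related by toggling $k$ at the lower end of this word. The top cell has a unary root vertex, and the block consists of the missing faces of its root horn.

\medskip
We take the pair $(p,q)$, ordered lexicographically, as the height. Let $S$ be the tree of a top cell and $S'$ a face which is not missing. Suppose that the associated non-degenerate dendrex $z$ is a cell. Then $z$ lies over all of $T$, so $S'$ arises from $S$ by deleting letters. If $p$ does not drop, then only letters $k$ have been deleted and no letters are merged. In that case $z$ has the same set $N$, and the top cell of its block is obtained from $S'$ by restoring the toggled letters. Since $S'$ is not missing, some other letter has been deleted. Hence $q$ drops, and Lemma \ref{lem:block} applies.
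\end{proof}

\begin{lemma}\label{lem:prod2}
For $n\geq0$ and every horn $\Lambda\subset\Omega[T]$ the inclusion
\[ \big(\Lambda\times J_n\big)\cup\big(\Omega[T]\times J(\partial\Delta[n])\big)\longrightarrow\Omega[T]\times J_n \]
is built from horn inclusions.
\end{lemma}
\begin{proof}
The cells are the pairs $(F,w)$ in which $F$ is a missing face of $\Lambda$ and all letters $0,\dots,n$ occur. Let $e_0$ be the root of $T$ if $\Lambda$ is an inner or leaf horn, and let $e_0=e$ if $\Lambda=\Lambda^{u,e}[T]$. This edge is fixed by $H$ and belongs to every missing face. For a cell, let $m$ be the length of $w_{e_0}$ and let $k$ be its first letter. The modifications below leave $w_{e_0}$ unchanged, and the only letter which they insert or delete is $k$. So they take cells to cells and preserve $m$, $k$ and $p$.

\medskip\noindent\textbf{Inner horns.} Let $\Lambda=\Lambda^V[T]$. We regard the edges of $V$ which are contracted in $F$ as carrying the empty word. The block of a cell is obtained by toggling $k$ at the lower ends of the words on any subset of $V$. The top cell lies over $T$ and all its words on $V$ end in $k$. The block consists of the missing faces of the inner horn at these final letters.

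\medskip\noindent\textbf{Leaf and root horns.} Put $V=\{u\}$ for a root horn. In both cases the missing faces are then the $T-D$ with $D\subset V$. Call an edge of $T$ \emph{free} if it does not belong to $T-V$. A free edge meets exactly one vertex, and this vertex lies in $V$. For a cell $(F,w)$ let $N$ be the set of free edges $d$ of $F$ with $w_d\neq(k)$.
\begin{itemize}
\item If $N\neq\emptyset$, the block is obtained by toggling $k$ in the words on any subset of $N$, at the end which meets the vertex in $V$. In the top cell each toggled letter lies between that vertex and another letter, so it is an inner edge. The block consists of the missing faces of the inner horn at these letters.
\item If $N=\emptyset$, the block consists of all cells which have the given words on $T-V$ and the word $(k)$ on each of their free edges. There is one such cell over each $T-D$. The top cell lies over $T$, and none of its free edges is subdivided. So $V$ defines a horn of the top cell of the same type as $\Lambda$, and the block consists of its missing faces. For a root horn the distinguished input is the last letter of $w_{e_0}$, which is fixed by the stabilizer of the top cell.
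\end{itemize}

We take the triple $(m,p,q)$, ordered lexicographically, as the height. Let $S$ be the tree of a top cell and $S'$ a face which is not missing. Suppose that the associated non-degenerate dendrex $z$ is a cell. If $m$ does not drop, then $z$ has the same word on $e_0$ and hence the same letter $k$. If $p$ does not drop either, then $S'$ contains all letters other than $k$ and no letters are merged. So $S'$ arises from $S$ by deleting letters $k$ and, for a leaf or root horn, by removing vertices of $V$ all of whose free edges carry the word $(k)$. In particular $N$ is unchanged. The top cell of the block of $z$ is therefore the face of $S$ obtained from $S'$ by restoring the toggled letters or, in the case $N=\emptyset$, the vertices of $V$. This face is all of $S$ only if $S'$ is missing. Hence $q$ drops, and Lemma \ref{lem:block} applies.
\end{proof}

\end{document}
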